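\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newtheorem{lem}{Lemma}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Rational Solutions of the Painlev\'e-III Equation: Exact Solvability, Corner Asymptotics, and Tritronqu\'ee Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bothner, Miller, and Sheng represented the rational solutions $u_n(x;m)$ of the Painlev\'e-III equation by a Riemann-Hilbert problem that is solvable off an unspecified finite set. We show that solvability fails exactly at the roots of the Umemura polynomial $s_{n-1}(x;m)$, and we recover this polynomial from the solution. We then study the limit $n\to\infty$ near the corners of the eye-shaped region containing the roots. For every complex $m$, the rescaled rational solutions converge to an increasing tritronqu\'ee solution of Painlev\'e-II, and the Umemura polynomials converge to its tau function. This proves the remaining one of the five conjectures of Bothner, Miller, and Sheng, with the exact rate. Finally, we show that for real $m$ the limiting solution is pole-free in its entire open sector of angle $4\pi/3$ if and only if $|m|\le\frac12$. For $m=0$ this proves Novokshenov's conjecture for these solutions.
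\end{abstract}
\maketitle

\section{Introduction}
The poles of rational Painlev\'e functions of high degree form regular patterns, and transcendental solutions of other Painlev\'e equations are expected to appear where these patterns degenerate. For the Painlev\'e-III equation this picture was set out by Bothner, Miller, and Sheng \cite{BMS}, who derived a Riemann-Hilbert representation of the rational solutions and made five conjectures about them. In this paper we sharpen the representation, prove the conjecture that has remained open, and study the poles of the transcendent that it involves.

\subsection{The Painlev\'e-III equation and its rational solutions}
We consider
\begin{equation}
u''=\frac{(u')^2}{u}-\frac{u'}{x}+\frac{4\Theta_0u^2+4(1-\Theta_\infty)}{x}+4u^3-\frac4u,\qquad \Theta_0=n+m,\quad\Theta_\infty=m-n+1,
\label{eq:PIII}
\end{equation}
with $n\in\mathbb Z$ and $m\in\mathbb C$. The Umemura polynomials $s_n=s_n(x;m)$ are defined by $s_{-1}=s_0=1$ and
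\begin{equation}
2s_{n+1}s_{n-1}=(4x+2m+1)s_n^2-s_ns_n'-x\big(s_ns_n''-(s_n')^2\big),
\label{eq:recurrence}
\end{equation}
and we set $s_{-n-1}:=s_n$. The rational solution of \eqref{eq:PIII} tending to $1$ at infinity is \cite{Umemura,Clarkson,CLL}
\begin{equation}
u_n(x;m)=\frac{s_n(x;m-1)s_{n-1}(x;m)}{s_n(x;m)s_{n-1}(x;m-1)},\qquad\text{so that}\quad u_{-n}=1/u_n.
\label{eq:fraction}
\end{equation}

As $n\to+\infty$, the poles and zeros of $u_n$ are asymptotically confined to the dilate $nE$ of an eye-shaped set $E$ with corners at $\pm\frac12\ii$. Bothner and Miller \cite{BM} found the asymptotics outside $E$, inside $E$, and for half-integer $m$, which settled Conjectures 1--3 of \cite{BMS}. Conjecture 5 concerns the origin and was proved by Barhoumi, Lisovyy, Miller, and Prokhorov \cite{BLMP}. Conjecture 4 concerns the corners. It is listed as open in \cite{BLMP}, and we know of no later proof.

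\subsection{The Riemann-Hilbert problem and its solvability}
Let $x\ne0$, $|\Arg(x)|<\pi$, and $\varphi(\lambda):=\lambda-\lambda^{-1}$. The contour $L$ of \cite[Section 1.2]{BMS} consists of two curves $L_{\rm U}=L_{\rm U}^\infty\cup L_{\rm U}^0$ and $L_{\rm L}=L_{\rm L}^\infty\cup L_{\rm L}^0$. Both run from $\infty$ to $0$, and they have one further common point, which divides each into the indicated arcs. Their ends follow the directions of steepest decay of $\ee^{\ii x\varphi}$ and $\ee^{-\ii x\varphi}$ respectively. The increment of $\arg(\lambda)$ is $2\Arg(x)\pm2\pi$ along $L_{\rm U}$ (the sign is immaterial \cite{BM}) and $2\Arg(x)$ along $L_{\rm L}$. Powers of $\lambda$ are cut along $L_{\rm L}$, with $-\frac\pi2<\arg(\lambda)+\Arg(x)<\frac{3\pi}2$ for large $\lambda$. Subscripts $+$ and $-$ indicate left and right boundary values. Put $\sigma_3:=\operatorname{diag}[1,-1]$ and
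\[
J_{\rm U}:=\frac{\sqrt{2\pi}\,\lambda^{n-m-1}\ee^{\ii x\varphi(\lambda)}}{\Gamma(\frac12-m)},\qquad
J_{\rm L}:=\frac{\sqrt{2\pi}\,(\lambda^{(m+1)/2})_+(\lambda^{(m+1)/2})_-\lambda^{-n}\ee^{-\ii x\varphi(\lambda)}}{\Gamma(\frac12+m)}.
\]

\begin{rhp}\label{rhp}
Find a $2\times2$ matrix function $\mathbf Y(\lambda)$ with the following properties.
\begin{itemize}
\item[(1)] \textbf{Analyticity:} $\mathbf Y$ is analytic off $L$, with continuous boundary values on $L\setminus\{0\}$.
\item[(2)] \textbf{Jump conditions:} $\mathbf Y_+=\mathbf Y_-\mathbf V$, where on $L_{\rm U}^\infty$, $L_{\rm U}^0$, $L_{\rm L}^\infty$, $L_{\rm L}^0$ the matrix $\mathbf V$ equals, respectively,
\[
\begin{bmatrix}1&J_{\rm U}\\0&1\end{bmatrix},\quad
\begin{bmatrix}1&-J_{\rm U}\\0&1\end{bmatrix},\quad
\begin{bmatrix}1&0\\J_{\rm L}&1\end{bmatrix},\quad
\begin{bmatrix}-\ee^{2\pi\ii m}&0\\J_{\rm L}&-\ee^{-2\pi\ii m}\end{bmatrix}.
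\]
\item[(3)] \textbf{Asymptotics:} $\mathbf Y(\lambda)\to\mathbb I$ as $\lambda\to\infty$, and $\mathbf Y(\lambda)\lambda^{-(m+\frac12)\sigma_3}$ has a limit $\mathbf Y_0^0(x)$ as $\lambda\to0$.
\end{itemize}
\end{rhp}

Write $\mathbf Y=\mathbb I+\mathbf Y_1^\infty(x)\lambda^{-1}+O(\lambda^{-2})$ at infinity. By \cite[Theorem 1 and Lemma 3]{BMS}, the problem is uniquely solvable for all but finitely many $x$, and
\begin{equation}
u_n(x;m)=\frac{-\ii Y_{1,12}^\infty(x)}{Y_{0,11}^0(x)Y_{0,12}^0(x)}.
\label{eq:BMS}
\end{equation}
Our first result identifies the exceptional points and represents a single factor of \eqref{eq:fraction}.

\begin{theorem}\label{thm:RH}
Let $n\in\mathbb Z$, $m\in\mathbb C$, $x\neq0$, and $|\Arg(x)|<\pi$. Riemann-Hilbert Problem~\ref{rhp} has a solution if and only if $s_{n-1}(x;m)\ne0$, and in that case
\begin{equation}
\frac{s_{n-1}'(x;m)}{s_{n-1}(x;m)}=-2\ii Y_{1,11}^\infty(x)+2m+1+\frac{4\Theta_\infty^2-1}{8x}.
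\label{eq:tau-RH}
\end{equation}
\end{theorem}

This makes explicit, for the problem at hand, the general principle that an inverse monodromy problem fails at the zeros of a tau function \cite{Miwa}. The cases $m=\pm\frac12$ are discussed in \cite[Section 6]{BMS}.

\subsection{The corners and the tritronqu\'ee solutions}
Let $\mathcal S:=\{\xi\ne0:|\Arg(\xi)|<\frac23\pi\}$. For each $m\in\mathbb C$, the Painlev\'e-II equation
\begin{equation}
W''=2W^3+\xi W+m
\label{eq:PII}
\end{equation}
has exactly one solution $W(\xi;m)$ with $W\sim\ii(\xi/2)^{1/2}$ as $\xi\to\infty$, uniformly in closed subsectors of $\mathcal S$; see \cite[Chapter 11]{FIKN} and \cite{JM,Miller}. This is an \emph{increasing tritronqu\'ee} solution.\footnote{It is $\dot W^+(\xi;m)$ in \cite{BMS}. In \cite{Miller} the constant term of \eqref{eq:PII} is written $-\alpha$, so that $W(\xi;m)=u_{\rm TT}^+(\xi;-m)$.} Like every solution of \eqref{eq:PII}, it is meromorphic in $\mathbb C$, with simple poles of residue $\pm1$. Uniqueness gives
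\begin{equation}
W(\xi;m)=-\overline{W(\bar\xi;-\bar m)}.
\label{eq:reflect}
\end{equation}
The Hamiltonian
\[
H(\xi;m):=\tfrac12\big((W')^2-W^4-\xi W^2\big)-(m+\tfrac12)W
\]
satisfies $H'=-\frac12(W'+W^2)$. Hence $H=\tau'/\tau$ for an entire function $\tau(\xi;m)$ whose zeros are simple and lie exactly at the poles of $W$ of residue $-1$. For $n\geq1$ set
\[
\eps:=(2n)^{-1/3},\qquad x_n(\xi):=\ii\Big(\frac n2+\frac{\xi}{4\eps}\Big)=\ii\big(\tfrac12n+(\tfrac1{32}n)^{1/3}\xi\big).
\]

\begin{theorem}\label{thm:corner}
Fix $m\in\mathbb C$ and let $n\to+\infty$.
\begin{itemize}
\item[1.] Uniformly on compact sets containing no pole of $W(\cdot;m)$,
\[
u_n(x_n(\xi);m)=\ii\exp\big(-2\eps\big[W(\xi;m)+O(\eps^2)\big]\big).
\]
In particular, $(\frac14n)^{1/3}\big(1+\ii u_n(x_n(\xi);m)\big)=W-\eps W^2+O(n^{-2/3})$.
\item[2.] There are constants $c_n\ne0$ such that, uniformly on all compact subsets of $\mathbb C$,
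\[
c_n\exp\Big(\frac{\xi^2}{16\eps^2}-\frac{\xi}{8\eps^4}-\frac{\ii(2m+1)+1}{4\eps}\,\xi\Big)s_n(x_n(\xi);m)=\tau(\xi-\eps;m)+O(\eps^2).
\]
\item[3.] Let $\xi_0$ be a pole of $W(\cdot;m)$ of residue $r=\pm1$. For large $n$, a fixed small disk about $\xi_0$ contains exactly one pole and one zero of $u_n(x_n(\xi);m)$. They are located at $\xi_0-r\eps+O(\eps^2)$ and $\xi_0+r\eps+O(\eps^2)$ respectively.
\end{itemize}
\end{theorem}

Since $u_n(\bar x;\bar m)=\overline{u_n(x;m)}$, the corresponding statements hold at the lower corner, with the solution $\overline{W(\bar\xi;\bar m)}\sim-\ii(\xi/2)^{1/2}$. Thus statement 1 proves \cite[Conjecture 4]{BMS} for all $m$, half-integers included, and shows that the error there has exact order $n^{-1/3}$. The scaling and the identification of the limit were proposed in \cite{BMS}, as was the grouping of poles with zeros.

The question of whether $W$ has any poles in $\mathcal S$ is raised in \cite[Remark 2]{BMS}. Novokshenov \cite{Novokshenov} conjectured that a $2$- or $3$-truncated Painlev\'e transcendent that is pole-free near infinity in a sector between critical rays is pole-free in all of that sector. This has been proved for the tritronqu\'ee solutions of Painlev\'e-I \cite{CHT} and for the Hastings-McLeod solution \cite{HXZ}; see also \cite{Bertola} for the Ablowitz-Segur family. For $W$, the absence of real poles is known for $m=0$ and for certain $m$ with $\re(m)=\pm\frac12$; see \cite{Miller}.

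\begin{theorem}\label{thm:poles}
The tritronqu\'ee solution $W(\cdot;m)$ has the following properties.
\begin{itemize}
\item[1.] If $-\frac12\le m\le\frac12$, it has no poles and no zeros in $\mathcal S$. It has no poles in the closure $\overline{\mathcal S}$ if $-\frac12<m<\frac12$, and infinitely many on $\partial\mathcal S$ if $m=\pm\frac12$.
\item[2.] It has infinitely many poles in $\mathcal S$ if $|\re(m)|>\frac12$, and at most finitely many in $\overline{\mathcal S}$ if $|\re(m)|<\frac12$.
\end{itemize}
Hence, for real $m$, it is pole-free in $\mathcal S$ if and only if $|m|\le\frac12$.
\end{theorem}

\begin{rem}
Statement 1 is the main point. Statement 2 is of the kind furnished by transasymptotic analysis \cite{CC} once a Stokes constant is known to be nonzero, and we give a direct proof. We do not determine which non-real $m$ with $|\re(m)|\le\frac12$ give a pole-free sector.
\end{rem}

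Theorems~\ref{thm:RH}, \ref{thm:corner}, and \ref{thm:poles} are proved in Sections~\ref{sec:RH}, \ref{sec:corner}, and \ref{sec:poles} respectively. The corner limit is obtained from a maximum principle on vertical lines. The pole-free sector is obtained by showing that a rotation of $W$ maps the upper half-plane into itself.

\section{Umemura Polynomials and the Inverse Monodromy Problem}\label{sec:RH}
\subsection{Hamiltonian formul\ae}
We use three facts from \cite[Sections 2 and 4]{CLL}, where $s_n(x;m)=S_n(2x;m+\frac12)$. The degree of $s_n$ is $\frac12n(n+1)$, its nonzero roots are simple, and for $n\ge0$,
\begin{equation}
u_n(x;m)=1+\frac12\frac{\dd}{\dd x}\log\frac{s_{n-1}(x;m-1)}{s_n(x;m)}.
\label{eq:log}
\end{equation}
By \eqref{eq:recurrence}, $s_n(-x;-m-1)=\pm s_n(x;m)$, so $u_n(-x;-m)=1/u_n(x;m)$. This extends \eqref{eq:log} to all $n\in\mathbb Z$. Simplicity and \eqref{eq:recurrence} also show that $s_n(\cdot;m)$ and $s_{n-1}(\cdot;m)$ share no nonzero root.

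A common nonzero root of $s_n(\cdot;m)$ and $s_{n-1}(\cdot;m-1)$ would be a regular point of $u_n$ by \eqref{eq:log}. By \eqref{eq:fraction} it would then be a root of $s_{n-1}(\cdot;m)$, which is impossible. Therefore, away from the origin, the roots of $s_n(\cdot;m)$ and $s_{n-1}(\cdot;m-1)$ are exactly the poles of $u_n$ of residue $-\frac12$ and $\frac12$ respectively. Replacing $n$ by $-n$, the roots of $s_{n-1}(\cdot;m)$ and $s_n(\cdot;m-1)$ are exactly the zeros of $u_n$ with $u_n'=-2$ and $u_n'=2$ respectively.

The next identities belong to the Hamiltonian theory of \eqref{eq:PIII} \cite{Okamoto,Clarkson}. We prove them in the normalization that we need.

\begin{lem}\label{l:H}
Let $u=u_n(x;m)$ and
$\mathcal H:=\frac18x(u'/u)^2-\frac12x(u^2+u^{-2})-(n+m)u+(n-m)u^{-1}$. Then
\begin{equation}
\frac{\dd}{\dd x}\log s_{n-\frac12\pm\frac12}(x;m)=\mathcal H\mp\frac{u'}{4u}-u^{\pm1}+x+2m+1.
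\label{eq:H}
\end{equation}
\end{lem}
\begin{proof}
The two signs are exchanged by $n\mapsto-n$, so we take the upper one. Equation \eqref{eq:PIII} gives
\[
(x\mathcal H)'=-x(u^2+u^{-2})-(n+m)u+(n-m)u^{-1}.
\]
Hence $\mathcal H$ has a simple pole of residue $\frac14$ at each nonzero pole or zero of $u$. The right-hand side of \eqref{eq:H} is therefore regular at the zeros of $u$ and at its poles of residue $\frac12$, and it has simple poles of residue $1$ at the poles of residue $-\frac12$. So the difference of the two sides is analytic for $x\ne0$.

At the origin, $u$ and $1/u$ have at most simple poles by \eqref{eq:log}, and hence so does the difference. At infinity, $u=1-n/(2x)+O(x^{-2})$ and $\mathcal H=-x-2m+n^2/(2x)+O(x^{-2})$. Both sides then equal $n(n+1)/(2x)+O(x^{-2})$, so the difference vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RH}}
We recall what is needed from \cite[Sections 3--5]{BMS}. For $n=0$, the solution $\mathbf Y$ is given by Whittaker functions for every admissible $x$. For other $n$, it is obtained from this one by multiplying on the right by $\lambda^{-n\sigma_3/2}$ and on the left by $|n|$ Schlesinger matrices, which are polynomials in $\lambda^{\pm1/2}$ with coefficients meromorphic in $x$. The contour may be taken locally independent of $x$.

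The matrix $\mathbf\Psi:=\mathbf Y\lambda^{-\Theta_\infty\sigma_3/2}\ee^{\ii x\varphi\sigma_3/2}$ satisfies $\mathbf\Psi_\lambda=\mathbf A\mathbf\Psi$ and $\mathbf\Psi_x=\mathbf B\mathbf\Psi$, where
\[
\mathbf A=\frac{\ii x}2\sigma_3+\frac1\lambda\begin{bmatrix}-\frac12\Theta_\infty&y\\v&\frac12\Theta_\infty\end{bmatrix}+\frac{\mathbf A_2}{\lambda^2},\qquad
\mathbf B=\frac{\ii\lambda}2\sigma_3+\frac1x\begin{bmatrix}0&y\\v&0\end{bmatrix}-\frac{\mathbf A_2}{\lambda x},
\]
\[
\mathbf A_2=\ii\begin{bmatrix}\frac12x-U&s\\-t(U-x)&U-\frac12x\end{bmatrix},\qquad U:=st.
\]
The potentials $y,v,s,t$ are meromorphic in $x$, with $s\not\equiv0$ and $u:=u_n=-y/s$. They obey
\begin{gather}
xy'=-2xs+\Theta_\infty y,\qquad xv'=-2xt(U-x)-\Theta_\infty v,\label{eq:yv}\\
xu'=2x-(1-2\Theta_\infty)u+4Uu^2-2xu^2,\label{eq:U}\\
x(\Theta_0+\Theta_\infty)=2\Theta_\infty U-2yt(U-x)+2vs.\label{eq:integral}
\end{gather}

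We first prove \eqref{eq:tau-RH} as an identity of meromorphic functions. Expanding $\mathbf\Psi_\lambda=\mathbf A\mathbf\Psi$ at infinity through order $\lambda^{-2}$ gives $v=\ii xY_{1,21}^\infty$ and $Y_{1,11}^\infty=\ii(U+yv/x)$. Put $g:=\Theta_\infty-xu+x/u$. We eliminate $yv$ by \eqref{eq:integral}, using $yt=-uU$ and $vs=-yv/u$. By \eqref{eq:U} we also have $4uU=xu'/u+1-2g$. Therefore
\begin{align*}
-2\ii Y_{1,11}^\infty&=\frac2x\,uU(uU+g)-(2m+1)u=\frac{(xu'/u+1)^2-4g^2}{8x}-(2m+1)u\\
&=\mathcal H+\frac{u'}{4u}-\frac1u+x+\frac{1-4\Theta_\infty^2}{8x},
\end{align*}
and Lemma~\ref{l:H} yields \eqref{eq:tau-RH}.

Now fix an admissible $x_0$. Let $\ell\ge0$ be the least integer such that $(x-x_0)^\ell\mathbf Y$ is analytic at $x_0$ for all $\lambda$, and let $\mathbf Z(\lambda)$ be its value at $x_0$. The asymptotics in $\lambda$ hold uniformly on a small circle about $x_0$. By Cauchy's formula, $\mathbf Z$ therefore satisfies all conditions of the problem at $x_0$, except that $\mathbf Z\to\mathbf 0$ at infinity if $\ell>0$. Any solution $\mathbf Y^\circ$ at $x_0$ has determinant $1$. If $\ell>0$, then $\mathbf Z(\mathbf Y^\circ)^{-1}$ would be entire and tend to zero, contradicting $\mathbf Z\not\equiv\mathbf 0$. So the problem is solvable at $x_0$ if and only if $\ell=0$. In that case $\mathbf Y_1^\infty$ is analytic at $x_0$, and \eqref{eq:tau-RH} shows that $s_{n-1}(x_0;m)\neq0$.

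Conversely, suppose that $s_{n-1}(x_0;m)\ne0$. It suffices to show that $\mathbf B$ is analytic at $x_0$, because $\mathbf\Psi_x=\mathbf B\mathbf\Psi$ then gives $\ell=0$. From $y'/y=2/u+\Theta_\infty/x$ and \eqref{eq:log} for $-n$, there is a constant $C\ne0$ with
\[
y=Cx^{\Theta_\infty}\ee^{2x}\frac{s_n(x;m-1)}{s_{n-1}(x;m)},\qquad s=-Cx^{\Theta_\infty}\ee^{2x}\frac{s_n(x;m)s_{n-1}(x;m-1)}{s_{n-1}(x;m)^2}.
\]
Both are analytic at $x_0$. Next consider
\[
4U=\frac{xu'-2x+(1-2\Theta_\infty)u}{u^2}+2x,\qquad t(U-x)=\frac{U(U-x)}{s}.
\]
These are analytic at $x_0$ in each of the three possible cases.
\begin{itemize}
\item If $u(x_0)\ne0,\infty$, this is clear because $s(x_0)\ne0$.
\item If $x_0$ is a pole of $u$, then $U(x_0)\in\{0,x_0\}$, which cancels the simple zero of $s$.
\item If $u(x_0)=0$, then $s(x_0)\ne0$ and $u'(x_0)=2$. Equation \eqref{eq:PIII} gives $u''(x_0)=(4\Theta_\infty-2)/x_0$, so the numerator in the formula for $4U$ vanishes to second order.
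\end{itemize}
Finally, $v$ is analytic at $x_0$ by its linear equation in \eqref{eq:yv}. This proves Theorem~\ref{thm:RH}.\qed

\section{Asymptotics Near the Corners}\label{sec:corner}
\subsection{A comparison principle}
\begin{lem}\label{l:max}
Suppose that $\phi_{tt}=Q\phi+g$ on a real interval, where $\re(Q)\ge2\kappa^2>0$. Let $b>0$ satisfy $b_{tt}\le\kappa^2b$ and $|g|\le\kappa^2b$. If $\limsup|\phi|/b\le1$ at both ends of the interval, then $|\phi|\le b$ throughout.
\end{lem}
\begin{proof}
Otherwise $|\phi|/b$ has an interior maximum $M>1$. At that point $|\phi|-Mb$ is maximal, while $|\phi|_{tt}\ge\re(Q)|\phi|-|g|$. Hence $0\ge(|\phi|-Mb)_{tt}\ge(M-1)\kappa^2b>0$, a contradiction.
\end{proof}

A first consequence is that the asymptotics in an arbitrarily thin sector already characterize $W$.

\begin{lem}\label{l:unique}
A solution $\widetilde W$ of \eqref{eq:PII} with $\widetilde W\sim\ii(\xi/2)^{1/2}$ in some sector $|\Arg(\xi)|\le\delta$ equals $W(\cdot;m)$.
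\end{lem}
\begin{proof}
We may assume that $\delta<1$. The difference $d=\widetilde W-W$ satisfies $d''=-2\xi(1+o(1))d$. For large $R$, apply Lemma~\ref{l:max} on the segment $\xi=R+\ii t$, $|t|\le\delta R$, with $\kappa=(R/2)^{1/2}$ and $b=R\cosh(\kappa t)/\cosh(\kappa\delta R)$. Together with Cauchy's estimate, this shows that $\mathcal E:=|d'|^2+2\xi|d|^2$ is $O(\ee^{-c\xi^{3/2}})$ as $\xi\to+\infty$, for some $c>0$. On the positive axis, however, the equation gives $\mathcal E'\ge-o(\xi^{1/2})\mathcal E$. These two estimates force $d\equiv0$.
\end{proof}

\subsection{An estimate in a half-plane}
Put $h:=\eps^2$ and $\rho:=1+h\xi$, so that $x_n(\xi)=\frac12\ii n\rho$. Write
\[
u_n(x_n(\xi);m)=\ii\ee^{-a},\qquad a=2\eps w(\xi),
\]
with the branch fixed by $a\to\frac12\ii\pi$ as $\xi\to\infty$. Then \eqref{eq:PIII} becomes exactly
\begin{equation}
w''+\frac h\rho w'=F(w)+\frac m\rho\cosh a,\qquad F(w):=\frac{\sinh a\,(\cosh a-\rho^{-1})}{2\eps^3}.
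\label{eq:w}
\end{equation}
This equation is even in $\eps$ and reduces to \eqref{eq:PII} at $h=0$. For $\re(\xi)>0$ define
\[
w_0:=\frac{\ii}{2\eps}\arccos\frac1\rho,\qquad w_1:=\frac m{\xi(2+h\xi)},\qquad\omega^2:=\frac{1-\rho^{-2}}h=\frac{\xi(2+h\xi)}{\rho^2}.
\]

\begin{lem}\label{l:halfplane}
There are constants $R_0$ and $C$, depending only on $m$, such that for large $n$ the function $w$ is analytic in $\re(\xi)>R_0$ and satisfies $|w-w_0-w_1|\le C|\xi|^{-3/2}$ there.
\end{lem}
\begin{proof}
Let $\chi:=w-w_0-w_1$. Suppose that $\re(\xi)\ge3$ and $|\chi|\le|\xi|^{-1}$. Implied constants in this paragraph depend only on $m$. We have $|\rho|\ge\max(1,h|\xi|)$ and $|\omega|^2\le2|\xi|$. Direct calculation gives
\[
F(w_0)=0,\qquad F'(w_0)=-\omega^2,\qquad F''(w)=2\eps^{-1}\sinh a\,(4\cosh a-\rho^{-1}),
\]
\[
\omega^2w_1=\frac m{\rho^2},\qquad w_0''+\frac h\rho w_0'=-\frac\ii2\big(\xi(2+h\xi)\big)^{-3/2},\qquad w_1''+\frac h\rho w_1'=O(|\xi|^{-3}).
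\]
On the segment joining $w_0$ to $w=w_0+O(|\xi|^{-1})$, we have $\sinh a=O(\eps|\xi|^{1/2})$ and $\cosh a=O(1)$. Consequently
\[
F(w)=-\omega^2(w_1+\chi)+O(|\xi|^{-3/2}),\qquad\frac m\rho\cosh a=\frac m{\rho^2}+O\Big(\frac h{|\rho|}|\xi|^{-1/2}\Big)=\frac m{\rho^2}+O(|\xi|^{-3/2}).
\]
Thus $\phi:=\rho^{1/2}\chi$ satisfies
\begin{equation}
|\phi''+\omega^2\phi|\le b:=C|\rho|^{1/2}|\xi|^{-3/2},
\label{eq:phi}
\end{equation}
where $C$ depends only on $m$.

Choose $R_0:=\max(3,4C^2)$. For $\re(\xi)\ge R_0$ and small $h$,
\[
\re(\omega^2)\ge h^{-1}\big(1-(1+hR_0)^{-2}\big)\ge2.
\]
On a vertical line $\xi=R+\ii t$ with $R\ge R_0$, we also have $b_{tt}\le6|\xi|^{-2}b\le b$. For fixed $n$, the expansion $u_n=1-n/(2x)+O(x^{-2})$ gives $\chi=O(\xi^{-2})$ at infinity, so $|\phi|/b\to0$ at both ends of the line.

Let $R_*$ be the infimum of those $R\ge R_0$ for which $w$ is analytic and $|\chi|\le|\xi|^{-1}$ in $\re(\xi)>R$. It is finite because $\chi=O(\xi^{-2})$. Applying Lemma~\ref{l:max} with $\kappa=1$ to \eqref{eq:phi} on each vertical line gives
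\[
|\chi|\le C|\xi|^{-3/2}\le\tfrac12|\xi|^{-1},\qquad\re(\xi)>R_*.
\]
In particular, $u_n$ has no pole or zero on the line $\re(\xi)=R_*$. By continuity and the decay of $\chi$, the weaker bound $|\chi|\le|\xi|^{-1}$ persists in a slightly larger half-plane. Therefore $R_*=R_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corner}}
For $h|\xi|\le1$ we have $w_0=\ii(\xi/2)^{1/2}(1+O(h|\xi|))$. By Lemma~\ref{l:halfplane}, the functions $w$ form a normal family in $\re(\xi)>R_0$. Every limit solves \eqref{eq:PII} and equals $\ii(\xi/2)^{1/2}+O(\xi^{-1})$ in this half-plane, so by Lemma~\ref{l:unique} it is $W$.

To obtain the rate, fix a large $R_1$ and consider the segments $\xi=R+\ii t$ with $R_1\le R\le R_1+2$ and $|t|\le T:=h^{-1/2}$. For small $h$, both $w$ and $W$ equal $\ii(\xi/2)^{1/2}+O(|\xi|^{-1/2})$ on and near these segments, with a constant independent of $R_1$. Expanding \eqref{eq:w} there gives $w''=2w^3+\xi w+m+O(h|\xi|^{5/2})$. So $d:=w-W$ satisfies
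\[
d_{tt}=Qd+O(h|\xi|^{5/2}),\qquad Q=-\xi-2(w^2+wW+W^2)=2\xi+O(1).
\]
For $R_1$ large, Lemma~\ref{l:max} applies with $\kappa=1$ and $b=C'(h|\xi|^{5/2}+\cosh t/\cosh T)$. Hence $d=O(h)$ on the unit disk about $R_1+1$, and $d'=O(h)$ at its center.

On bounded sets of $(\xi,w,w')$, equation \eqref{eq:w} is an $O(h)$ perturbation of \eqref{eq:PII}. The complement of the poles of $W$ is connected, so Gronwall's inequality along paths of bounded length continues $w$ to any compact subset of this complement, with
\begin{equation}
w=W+O(h),\qquad w'=W'+O(h).
\label{eq:close}
\end{equation}
The identity $u_n=\ii\ee^{-2\eps w}$ is preserved by the continuation. This proves statement 1.

Next we substitute $u=\ii\ee^{-a}$ into \eqref{eq:H}. Since $\dd x/\dd\xi=\ii/(4\eps)$, we find
\begin{align*}
\frac{\ii}{4\eps}(\mathcal H+x)&=\frac\rho2(w')^2+\frac{1-(\cosh a-1)^2-h\xi\cosh^2a}{8h^2}-\frac m{2\eps}\sinh a\\
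&=\frac1{8h^2}-\frac\xi{8h}+\frac12\big((w')^2-w^4-\xi w^2\big)-mw+O(h),\\
\frac{\ii}{4\eps}\Big(\mp\frac1{4u}\frac{\dd u}{\dd x}-u^{\pm1}\Big)&=\pm\frac\eps2w'\pm\frac{\ee^{\mp a}}{4\eps}=\pm\frac1{4\eps}-\frac w2\pm\frac\eps2(w'+w^2)+O(h).
\end{align*}
By \eqref{eq:close} and $H'=-\frac12(W'+W^2)$, it follows that away from the poles of $W$,
\begin{equation}
\frac{\dd}{\dd\xi}\log s_{n-\frac12\pm\frac12}(x_n(\xi);m)=\frac1{8h^2}-\frac\xi{8h}+\frac{\ii(2m+1)\pm1}{4\eps}+H(\xi\mp\eps;m)+O(h).
\label{eq:logder}
\end{equation}
Take the upper sign and integrate from a fixed base point. This gives statement 2 on any fixed circle that avoids the poles of $W$. Both sides of that statement are entire in $\xi$, so the maximum principle extends the estimate to the enclosed disk. The lower sign gives in the same way that $s_{n-1}(x_n(\xi);m)$, times a nonvanishing entire factor, equals $\tau(\xi+\eps;m)+O(h)$.

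Finally, insert \eqref{eq:logder} for $m$ and for $m-1$ into \eqref{eq:log}, and let $n\to\infty$. The divergent terms cancel and leave
\[
W(\xi;m)=H(\xi;m-1)-H(\xi;m).
\]
So the zeros of $\tau(\cdot;m-1)$ are the poles of $W(\cdot;m)$ of residue $+1$. We now apply Rouch\'e's theorem to the four factors in \eqref{eq:fraction}. If $r=-1$, then $s_n(\cdot;m)$ and $s_{n-1}(\cdot;m)$ have one root each near $\xi_0$, at $\xi_0+\eps+O(h)$ and $\xi_0-\eps+O(h)$ respectively, and the other two factors have none. If $r=1$, the same holds with $m-1$ in place of $m$. This proves statement 3.\qed

\section{Poles of the Tritronqu\'ee Solution}\label{sec:poles}
\subsection{Hankel determinants with a sectorial weight}
Let $\mathbb C_+$ denote the open upper half-plane, and let $k$ be real with $0<|k|<1$. For $x\in\mathbb C_+$ and $N\ge1$ define, with the principal branch of the power,
\[
\varpi(\lambda):=(x-\lambda)^k\ee^{-\lambda^2/2},\qquad\Delta_N(x):=\det\Big[\int_{\mathbb R}\lambda^{i+j}\varpi(\lambda)\,\dd\lambda\Big]_{i,j=0}^{N-1},\qquad\Phi:=\frac{\Delta_N'}{\Delta_N}.
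\]
Up to a constant, $\Delta_N$ is the $k$th moment of the characteristic polynomial of a GUE matrix. Forrester and Witte \cite[Sections 1 and 4]{FW} proved that, for general $k$, its logarithmic derivative satisfies the $\sigma$-form of Painlev\'e-IV. After rescaling their weight $\ee^{-\lambda^2}$, the equation reads
\begin{equation}
(\Phi'')^2=(x\Phi'-\Phi)^2-4\Phi'(\Phi'+N)(\Phi'-k).
\label{eq:PIV}
\end{equation}
They also identified the $\sigma$-form of Painlev\'e-II as its soft-edge scaling limit. What we add is a sign property of $\Phi$. The underlying positivity is of the type used in vanishing lemmas, such as those for Painlev\'e-XXXIV on the real axis in \cite{IKO,WXZ}.

\begin{lem}\label{l:Hankel}
For $x\in\mathbb C_+$ we have $\Delta_N(x)\ne0$, $k\im\Phi(x)\le0$, and $|\Phi(x)|\le N/\im(x)$.
\end{lem}
\begin{proof}
Suppose that a nonvanishing continuous weight on $\mathbb R$ has a continuous argument, any two values of which differ by less than $\pi$. After a rotation its real part is nonnegative and not identically zero. Hence its integral against $|P|^2$ is nonzero for every polynomial $P\not\equiv0$.

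The function $\arg(x-\lambda)$ increases from $0$ to $\pi$ along $\mathbb R$, so $\varpi$ is such a weight. A null vector of the Hankel matrix would give a polynomial $P\not\equiv 0$ with $\int|P|^2\varpi=0$. Therefore $\Delta_N\ne0$, and there is a monic polynomial $P_N=\prod_j(\lambda-\lambda_j)$ of degree $N$ that is orthogonal, with respect to $\varpi$, to all polynomials of lower degree.

Write $P_N=(\lambda-\lambda_j)P$. Orthogonality gives $\int|P|^2(\lambda-\lambda_j)\varpi=0$. If $k\im(\lambda_j)<0$, then $\arg(\lambda-\lambda_j)$ and $\arg\varpi$ are monotone in opposite directions, and each changes by less than $\pi$ on any finite interval. So $(\lambda-\lambda_j)\varpi$ is again a weight of the above kind, a contradiction. Hence $k\im(\lambda_j)\ge0$ for all $j$.

By Heine's formul\ae,
\[
\Delta_N=\frac1{N!}\int_{\mathbb R^N}\prod_{i<j}(\mu_i-\mu_j)^2\prod_i\varpi(\mu_i)\,\dd\mu_i,\qquad P_N(\lambda)=\Big\langle\prod_i(\lambda-\mu_i)\Big\rangle,
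\]
where $\langle\cdot\rangle$ is the normalized integral against the same density. Translating $x$ and all the $\mu_i$ by a common real amount shows that $\Phi=-\langle\sum\mu_i\rangle=-\sum\lambda_j$. Thus $k\im\Phi\le0$.

Dominated convergence gives $x\Phi(x)\to Nk$ as $x\to+\ii\infty$. By the Nevanlinna representation, $\Phi(x)=k\int(x-\lambda)^{-1}\dd\nu(\lambda)$ for a positive measure $\nu$ of mass $N$, which gives the bound.
\end{proof}

\subsection{The soft-edge limit}
The sign property supplies the compactness needed to pass to the limit. We use the following consequence of the Nevanlinna representation: if $\sigma$ is analytic in $\mathbb C_+$ and $\im\sigma$ does not change sign, then
\begin{equation}
|\sigma(z)|\le C|\sigma(\ii)|\,\frac{1+|z|^2}{\im(z)}
\label{eq:Herglotz}
\end{equation}
with an absolute constant $C$.

\begin{lem}\label{l:sigma}
For real $k$ with $0<|k|<1$ there is a function $\sigma=\sigma_k$, analytic in $\mathbb C_+$, such that $k\im\sigma\le0$,
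\begin{equation}
(\sigma'')^2=4\sigma'(z\sigma'-\sigma)-4(\sigma')^3+k^2,\qquad\sigma'''=4z\sigma'-2\sigma-6(\sigma')^2,
\label{eq:sigma}
\end{equation}
and $\sigma=-kz^{1/2}+O(1)$ as $z\to\infty$ in closed subsectors of $\mathbb C_+$.
\end{lem}
\begin{proof}
Put $\eta:=N^{-1/3}$, and define $\sigma=\sigma^{(N)}$ by $\Phi(2\sqrt N+N^{-1/6}z)=k\sqrt N+N^{1/6}\sigma(z)$. Then $k\im\sigma\le0$. Since $\Phi''\not\equiv0$, equation \eqref{eq:PIV} and its derivative become
\begin{align}
(\sigma'')^2&=4\sigma'(z\sigma'-\sigma)-4(\sigma')^3+4k\eta(\sigma')^2+\big(k-\eta(z\sigma'-\sigma)\big)^2,\label{eq:E2}\\
\sigma'''&=4z\sigma'-2\sigma-6(\sigma')^2+4k\eta\sigma'-\eta z\big(k-\eta(z\sigma'-\sigma)\big).\label{eq:E3}
\end{align}

We claim that $M:=|\sigma(\ii)|$ is bounded in $N$. Lemma~\ref{l:Hankel} gives $M\le2N$, and so $\eta^2M^2=O(M^{4/3})$. Suppose that $M\to\infty$ along a subsequence. By \eqref{eq:Herglotz}, $\sigma$ and its derivatives are $O(M)$ on compact subsets of $\mathbb C_+$. Equation \eqref{eq:E3} improves this to $\sigma'=O(M^{1/2})$, and Cauchy's estimate gives the same bound for $\sigma''$ and $\sigma'''$. At $z=\ii$, \eqref{eq:E3} now reads $3(\sigma')^2=-\sigma+o(M)$, whence
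\[
\big|\sigma'\big(\sigma+(\sigma')^2\big)\big|\sim2(M/3)^{3/2}.
\]
But \eqref{eq:E2} shows that the same quantity is $O(M+\eta^2M^2)=O(M^{4/3})$. This contradiction proves the claim.

By \eqref{eq:Herglotz}, a subsequence of $\sigma^{(N)}$ converges locally uniformly in $\mathbb C_+$. The limit $\sigma$ satisfies \eqref{eq:sigma} and $k\im\sigma\le0$. In closed subsectors, \eqref{eq:Herglotz} and Cauchy's estimate give $\sigma^{(j)}=O(z^{1-j})$ at infinity. By the second equation in \eqref{eq:sigma},
\[
(z^{-1/2}\sigma)'=\tfrac14z^{-3/2}\big(\sigma'''+6(\sigma')^2\big)=O(z^{-3/2}).
\]
So $\sigma=Az^{1/2}+O(1)$ for some constant $A$, and this relation may be differentiated. Letting $z\to\infty$ in the first equation of \eqref{eq:sigma} gives $A^2=k^2$. The sign condition selects $A=-k$.
\end{proof}

\subsection{Behavior along the boundary rays}
Set $\zeta:=\frac{2\sqrt2}3\xi^{3/2}$ and $W(\xi;m)=\ii(\xi/2)^{1/2}f(\zeta;m)$. The sector $\mathcal S$ corresponds to $|\arg(\zeta)|<\pi$. The function $f$ is meromorphic on the Riemann surface of the logarithm, and it satisfies
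\begin{equation}
f''+\frac{f'}\zeta-\frac f{9\zeta^2}=\frac12(f-f^3)-\frac{2\ii m}{3\zeta},\qquad f(\ee^{3\pi\ii}\zeta;m)=-f(\zeta;m).
\label{eq:f}
\end{equation}
Since $f\to1$ in closed subsectors of $|\arg(\zeta)|<\pi$, Cauchy's estimate and \eqref{eq:f} give $f=1-2\ii m/(3\zeta)+O(\zeta^{-2})$ there. The function $\tilde f(\zeta):=f(\ee^{-\ii\pi}\zeta;-m)$ solves the same differential equation, and has the same expansion in closed subsectors of $0<\arg(\zeta)<2\pi$.

\begin{lem}\label{l:boundary}
If $\re(m)<\frac12$, then $f(\zeta;m)\to1$ as $\zeta\to\infty$, uniformly for $\frac\pi2\le\arg(\zeta)\le\pi$. If $\re(m)>\frac12$, then $f(\cdot;m)$ has infinitely many poles with $\frac\pi2<\arg(\zeta)<\pi$.
\end{lem}
\begin{proof}
Let $D:=f-\tilde f$, and suppose for now that $D\not\equiv0$. Fix a small $\delta\in(0,1)$, depending only on $m$. Call a half-line $\zeta=-R+\ii t$, $t\ge t_0$, with $R,t_0\ge0$, \emph{good} if $|\zeta|\ge\delta^{-1}$ and $|D|\le\delta$ on it. For each $R$, the half-line is good once $t_0$ is large, and this holds locally uniformly in $R$.

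On a good half-line, $G:=\zeta^{1/2}D$ satisfies $G_{tt}=QG$ with $Q=1-2\ii m/\zeta+O(|\zeta|^{-2}+|D|)$. Put $\kappa:=1-\ii m/\zeta$. The Riccati equation for $\theta=G_t/G+\kappa$ is
\[
\theta_t=2\kappa\theta-\theta^2+g,\qquad g:=Q-\kappa^2+\kappa_t=O(|\zeta|^{-2}+|D|).
\]
For small $\delta$, the contraction principle applied to
\[
\theta(t)=\int_t^\infty\exp\Big(-2\int_t^{t'}\kappa\Big)\big(\theta(t')^2-g(t')\big)\,\dd t'
\]
gives a solution with $|\theta(t)|\le\sup_{t'\ge t}|g(t')|$. The corresponding solution of the linear equation decays exponentially, and every independent solution grows exponentially. So $G$ is a nonzero multiple of the decaying one. In particular, $|D'|\le2|D|$, and $|D|$ decreases at least at the rate $\ee^{-t/2}$. With $\Lambda(\zeta):=\ee^{\ii\zeta}\zeta^{m-1/2}$ we obtain
\[
\ii\frac{\dd}{\dd\zeta}\log\frac D\Lambda=\theta=O(|\zeta|^{-2}+|D|).
\]
Thus $D/\Lambda$ has a limit $K\ne0$ as $t\to\infty$. Integrating horizontally shows that $K$ does not depend on $R$. Integrating vertically gives $D=K\Lambda\exp(O(|\zeta|^{-1}+|D|))$. Hence, for small $\delta$,
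\begin{equation}
\tfrac12|K\Lambda|\le|D|\le2|K\Lambda|\quad\text{on every good half-line},
\label{eq:D}
\end{equation}
and $|\Lambda|$ is comparable to $\ee^{-t}|\zeta|^{\re(m)-1/2}$.

Let $\re(m)<\frac12$. For large $R$ we have $|K\Lambda|<\delta/4$ for all $t\ge0$. By \eqref{eq:D} and continuity, the half-line is then good down to $t_0=0$. So $D\to0$ uniformly in the quadrant. This conclusion is trivial if $D\equiv0$, and the first statement follows.

Now let $\re(m)>\frac12$. We first show that $D\not\equiv0$. By the first statement for $-m$, we have $\tilde f\to1$ along $\arg(\zeta)=2\pi$. By \eqref{eq:reflect} and the first statement for $-\bar m$, we have $f\to1$ along $\arg(\zeta)=-\pi$. The second relation in \eqref{eq:f} then gives $f\to-1$ along $\arg(\zeta)=2\pi$. So $f\not\equiv\tilde f$.

For large $R$, let $\zeta_R=-R+\ii t_R$ be the endpoint of the longest good half-line. By \eqref{eq:D}, $t_R\to+\infty$ as $R\to\infty$, and therefore $|D(\zeta_R)|=\delta$. The values $f(\zeta_R)$ and $f'(\zeta_R)$ are bounded, so they converge along a sequence $R\to\infty$. Along this sequence, $f(\zeta_R+\cdot)$ converges to a solution $f_\infty$ of $f_\infty''=\frac12(f_\infty-f_\infty^3)$, locally uniformly away from the poles of $f_\infty$.

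The bounds on $D$ give $|f_\infty(0)-1|=\delta$, and $(f_\infty,f_\infty')\to(1,0)$ along the positive imaginary axis. Hence $f_\infty$ is nonconstant and $(f_\infty')^2=-\frac14(1-f_\infty^2)^2$. It is thus a translate of $\tanh(\pm\frac12\ii\zeta)$, which has poles. By the maximum principle, $f$ has a pole at bounded distance from $\zeta_R$ for all large $R$ in the sequence. Since $R$ and $t_R$ both tend to infinity, these poles lie in the open quadrant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poles}}
Statement 2 follows from Lemma~\ref{l:boundary} and the reflection \eqref{eq:reflect}. For statement 1, put
\[
c:=2^{-1/3}\ee^{\ii\pi/3},\qquad z:=c\xi,\qquad q(z):=c^{-1}W(z/c;m).
\]
Then
\begin{equation}
q''=2q^3-2zq-2m.
\label{eq:q}
\end{equation}
By Lemma~\ref{l:unique}, $q$ is the only solution of \eqref{eq:q} with $q\sim z^{1/2}$ in a sector about $\arg(z)=\frac\pi3$. The half-plane $\mathbb C_+$ corresponds to $-\frac\pi3<\Arg(\xi)<\frac{2\pi}3$.

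Let $-\frac12<m<\frac12$. For either sign, take $k=m\pm\frac12$ and $\sigma=\sigma_k$ from Lemma~\ref{l:sigma}, and define
\[
q_\pm:=\frac{\pm\sigma''-k}{2\sigma'}.
\]
The two equations \eqref{eq:sigma} give
\begin{equation}
\pm q_\pm'+q_\pm^2=\frac{\sigma'''}{2\sigma'}-\frac{(\sigma'')^2-k^2}{4(\sigma')^2}=z-2\sigma'.
\label{eq:Riccati}
\end{equation}
Differentiating and using $\pm\sigma''=2q_\pm\sigma'+k$ shows that $q_\pm$ solves \eqref{eq:q}. Lemma~\ref{l:sigma} gives $q_\pm\sim z^{1/2}$ in closed subsectors of $\mathbb C_+$. Therefore $q_+=q_-=q$.

The first equation in \eqref{eq:sigma} can now be written as $\sigma=\sigma'(z-q^2-\sigma')-kq$. Eliminating $\sigma'$ by \eqref{eq:Riccati} gives
\[
\sigma_k=\tfrac14\big((z-q^2)^2-(q')^2\big)-kq,\qquad k=m\pm\tfrac12.
\]
Subtracting the two cases, we arrive at
\begin{equation}
q=\sigma_{m-\frac12}-\sigma_{m+\frac12}.
\label{eq:key}
\end{equation}
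Since $m-\frac12<0<m+\frac12$, Lemma~\ref{l:sigma} shows that $q$ is analytic in $\mathbb C_+$ with $\im q\ge0$. As $q$ is not constant, $\im q>0$. So $q$ has neither poles nor zeros in $\mathbb C_+$.

Suppose next that $q$ has a real pole $z_0$. Substituting a Laurent series into \eqref{eq:q} gives
\[
q=\pm(z-z_0)^{-1}+\sum_{j\ge0}a_j(z-z_0)^j.
\]
Here $a_0,a_1,a_2$ are real, $a_3$ is unconstrained, and every later coefficient is a real polynomial in $z_0$, $m$, and $a_3$. On the real axis, $\im q=\im(a_3)(z-z_0)^3+O((z-z_0)^4)$ must be nonnegative on both sides of $z_0$. So $a_3$ is real, and $q$ is real on $\mathbb R$ away from its poles. But Lemma~\ref{l:boundary} gives $q\sim\ii|z|^{1/2}$ as $z\to-\infty$, a contradiction.

We have shown that $W(\cdot;m)$ has no poles in the closed half-plane $-\frac\pi3\le\Arg(\xi)\le\frac{2\pi}3$, origin included, and no zeros in its interior. The same holds for $-m$. By \eqref{eq:reflect}, $W(\cdot;m)$ therefore has the same properties in $-\frac{2\pi}3\le\Arg(\xi)\le\frac\pi3$. The two closed half-planes cover $\overline{\mathcal S}$, and their interiors cover $\mathcal S$.

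Finally, let $m=\frac12$. The function $-\mathrm{Ai}'(z)/\mathrm{Ai}(z)$ solves \eqref{eq:q} and has the required asymptotics, so it equals $q$. Its poles and zeros are infinite in number and all lie on the negative $z$-axis, which is the ray $\Arg(\xi)=\frac{2\pi}3$. The case $m=-\frac12$ follows from \eqref{eq:reflect}.\qed

\begin{rem}
At its upper corner, the boundary of $E$ is tangent to the rays forming $\partial\mathcal S$ \cite{BMS,BM}. Theorems~\ref{thm:corner} and \ref{thm:poles} therefore have the following consequences. If $-\frac12\le m\le\frac12$, each compact subset of $\mathcal S$ is free of poles and zeros of $u_n(x_n(\xi);m)$ for large $n$. If $|\re(m)|>\frac12$, the number of poles of $u_n(\cdot;m)$ outside $nE$ tends to infinity with $n$.
\end{rem}

\end{document}
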